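\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\vbl}{\operatorname{vbl}}
\newcommand{\vlt}{\operatorname{vlt}}

\begin{document}

\title{A first-step proof of the constructive\\ Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Lov\'asz Local Lemma, a $k$-CNF formula is satisfiable if none of its
clauses overlaps with too many others. Moser proved in 2008 that if every clause
overlaps with fewer than $2^{k-5}$ others, a satisfying assignment can be found
in expected polynomial time, for all $k$ at once. The usual proofs, including
the short one by entropy compression, attach a record to every long execution
and then count or encode the records. We give a proof that looks only at the
first step of the algorithm. That step yields a recurrence with two terms, and
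one line of calculation turns the recurrence into an exponential tail bound for
the running time. No recursive procedure, witness, log or encoding is involved.
The argument works for neighbourhoods of size up to $2^k/e$, and the same
recurrence also gives Moser's deterministic algorithmic result for constant $k$.
\end{abstract}

\section{Introduction}

A \emph{literal} is a boolean variable or its negation. A \emph{$k$-CNF formula}
is a finite set $F$ of \emph{clauses}, each consisting of $k$ literals on $k$
different variables. The variables of a clause $C$ form the set $\vbl(C)$, and
those of the whole formula the set $\vbl(F)$. An \emph{assignment}
$\alpha:\vbl(F)\to\{0,1\}$ \emph{violates} $C$ if it makes all literals of $C$
false, and \emph{satisfies} $C$ otherwise. Thus exactly one of the $2^k$
settings of $\vbl(C)$ violates $C$. We let $\vlt(\alpha)\subseteq F$ be the set
of violated clauses, and call $\alpha$ \emph{satisfying} if this set is empty.
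The \emph{inclusive neighbourhood} of $C$ is
\[
 \Gamma^+(C):=\{D\in F \mid \vbl(D)\cap\vbl(C)\neq\emptyset\}.
\]
It contains $C$ itself. In this language, the Local Lemma of Erd\H{o}s and
Lovász has the following consequence, which we quote for orientation only.

\begin{theorem}[\cite{EL75}]
A $k$-CNF formula with $|\Gamma^+(C)\setminus\{C\}|\le 2^{k-2}$ for every clause
$C$ has a satisfying assignment.
\end{theorem}

The original proof gives no efficient way of finding the assignment. Beck
\cite{Bec91} gave the first polynomial algorithm, for neighbourhoods of size
about $2^{k/48}$. The exponent was improved in \cite{Alo91,Sri08,Mos08}, and
Moser \cite{Mos09} reached $2^{k-5}$ by counting certain collections of
recursion trees. Moser and Tardos \cite{MT10} then treated the general Local
Lemma for independent variables by means of witness trees, which remain the tool
of recent accounts such as \cite{Sas26,MTs26}.

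The simplest earlier proof we know is the entropy compression argument, also due
to Moser (see \cite{For09,Tao09}, and \cite{MTh11} for a sharpening). It has four
parts. One arranges the corrections in a recursive procedure and shows that a
completed call makes progress. One encodes the forest of calls with few bits per
call. One recovers all random bits from this code and the final assignment.
Finally, one uses that random strings are rarely compressible. Sattath and Arad
\cite{SA13} and Schwarz, Cubitt and Verstraete \cite{SCV13}, working in a quantum
setting, take as the code the string of answers to the questions whether a
clause is violated. Giotis, Kirousis, Psaromiligkos and Thilikos \cite{GKPT15}
avoid compression, and instead use witness forests, an auxiliary validation
algorithm and a recurrence for the total weight of the forests.

The proof below dispenses with all four parts. It keeps just one elementary fact
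from them: if a given violated clause has been resampled, then the new
assignment determines the old one. The key is to strengthen the statement to be
proved. We bound the probability that the algorithm runs for a long time
\emph{and all clauses violated at the start lie in a given set $S$}. After one
step of the algorithm, this quantity is bounded by two quantities of the same
kind. Our main purpose is to prove the following theorem in this way.

\begin{theorem}[\cite{Mos09}]\label{thm:rnd}
Every $k$-CNF formula $F$ with $|\Gamma^+(C)|\le 2^{k-5}$ for all $C\in F$ has a
satisfying assignment, and a randomized algorithm finds one in expected time
bounded by a polynomial in $|F|$ that does not depend on $k$.
\end{theorem}

Moser's companion result follows from the same recurrence and the standard
derandomization scheme.

\begin{theorem}[\cite{Mos09}]\label{thm:det}
For each fixed $k$, a satisfying assignment of such a formula can be found by a
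deterministic algorithm in time polynomial in $|F|$.
\end{theorem}

Several ingredients are borrowed. The algorithm is that of Moser and Tardos
\cite{MT10}, with the rule of always choosing the first violated clause, which
is also studied in \cite{AIS19}. The elementary fact above has a probabilistic
form: resampling a clause, conditioned on its being violated, restores the
uniform distribution. In this form it is basic to \cite{GKPT15} and to the
resampling oracles of Harvey and Vondr\'ak \cite{HV15}. The weights in our
induction are the usual Local Lemma weights, and inductions over sets of events
are used in \cite{KS11,HV15} to bound sums over stable set sequences. The
closest relative of our argument is \cite{SA13}, since unfolding our recurrence
completely would lead to a count of answer strings like the one made there. What
we have not seen before is the strengthened statement, which lets the induction
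run on the probabilities themselves, so that executions never have to be
described.

Section~\ref{sec:rnd} contains the whole proof of Theorem~\ref{thm:rnd}.
Section~\ref{sec:det} is needed only for Theorem~\ref{thm:det}.

\section{A randomized algorithm and its first step}\label{sec:rnd}

Let $F$ be a $k$-CNF formula with $m\ge1$ clauses and $n$ variables, and let
$|\Gamma^+(C)|\le d$ for all $C\in F$. Fix any order of the clauses. To
\emph{correct} a clause means to give its $k$ variables new, independent and
uniformly random values.

\begin{center}
\begin{minipage}{0.75\textwidth}
\hrule\medskip
\textbf{function} solve$(F)$\\
\hspace*{1.5em}$\alpha\leftarrow$ a uniformly random assignment;\\
\hspace*{1.5em}\textbf{while} $\vlt(\alpha)\ne\emptyset$ \textbf{do}
 correct the first clause of $\vlt(\alpha)$;\\
\hspace*{1.5em}\textbf{return} $\alpha$;
\medskip\hrule\medskip
\centering\emph{Algorithm 2.1: correcting the first violated clause}
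\end{minipage}
\end{center}

Any output is a satisfying assignment, so we only have to bound the number $T$
of corrections. Let $q_t(\alpha)$ be the probability that the loop, started at
$\alpha$, makes at least $t$ corrections. For $S\subseteq F$ put
\[
 p(S,t):=2^{-n}\sum_{\alpha:\ \vlt(\alpha)\subseteq S} q_t(\alpha).
\]
This is the probability that $T\ge t$ and that the initial assignment violates
no clause outside $S$. In particular, $p(F,t)=\Pr[T\ge t]$.

\begin{lemma}\label{lem:main}
Let $\lambda:=1+1/d$ and $\rho:=d\lambda^d2^{-k}$. Then
$p(S,t)\le\lambda^{|S|}\rho^t$ for all $S\subseteq F$ and all integers $t\ge0$.
\end{lemma}

\begin{proof}
We use induction on $t$ and, for fixed $t$, on $|S|$. Clearly $p(S,0)\le1$, and
$p(\emptyset,t)=0$ for $t\ge1$. So let $t\ge1$ and $S\neq\emptyset$, and let $C$
be the first clause of $S$. We claim that
\begin{equation}\label{eq:rec}
 p(S,t)\;\le\;p(S\setminus\{C\},\,t)\;+\;2^{-k}\,p(S\cup\Gamma^+(C),\,t-1).
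\end{equation}
In the sum defining $p(S,t)$, the assignments that satisfy $C$ contribute the
first term. For every other $\alpha$ in the sum, $C$ is the first violated
clause, so the loop begins by correcting $C$. Hence
$q_t(\alpha)=2^{-k}\sum_\beta q_{t-1}(\beta)$, where $\beta$ runs over the
assignments that agree with $\alpha$ outside $\vbl(C)$. Each such $\beta$ has
$\vlt(\beta)\subseteq S\cup\Gamma^+(C)$. No $\beta$ arises from two different
$\alpha$, because only one setting of $\vbl(C)$ violates $C$. So these $\alpha$
contribute at most the second term, and \eqref{eq:rec} holds.

Since $|S\cup\Gamma^+(C)|\le|S|-1+d$, the induction hypothesis now gives
\[
 p(S,t)\;\le\;\lambda^{|S|-1}\rho^t+2^{-k}\lambda^{|S|-1+d}\rho^{t-1}
 \;=\;\lambda^{|S|-1}\rho^t\Bigl(1+\frac1d\Bigr)\;=\;\lambda^{|S|}\rho^t.
 \qedhere
\]
\end{proof}

Now take $d=2^{k-5}$. Then $\lambda\le2$, since $d\ge|\Gamma^+(C)|\ge1$, and
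$\rho<e/32<1/2$. The lemma with $S=F$ gives $\Pr[T\ge t]\le2^{m-t}$, and so
\[
 \mathrm{E}[T]=\sum_{t\ge1}\Pr[T\ge t]\le m+1.
\]
In particular, the algorithm stops with probability one, and $F$ is satisfiable.
One pass through the loop takes $\mathcal{O}(km)$ operations, so the expected
total is $\mathcal{O}(km^2)$, with an absolute constant.\footnote{The input has
$km$ literals. For a bound in $m$ alone, note that $km^2<m^3$ if $k<m$. If
$k\ge m$, the problem is trivial: satisfy the clauses in turn, each through one
of its first $m$ variables that has not been used yet. The remaining variables
are irrelevant.}
Theorem~\ref{thm:rnd} is proved.

\paragraph{Remark.}
The lemma covers more than Theorem~\ref{thm:rnd} requires. Let $d\le m$ be the
size of the largest inclusive neighbourhood, and assume only that $d\le2^k/e$.
From $d\ln\lambda\le1-\frac1{2d}+\frac1{3d^2}\le1-\frac1{6d}$ we get
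$\rho\le e^{-1/(6d)}$. As $\lambda\le e^{1/d}$, it follows that
$\Pr[T\ge t]\le e^{(6m-t)/(6d)}$, and hence $\mathrm{E}[T]\le6m+6d\le12m$.

\section{Derandomization for constant $k$}\label{sec:det}

Let $k$ be fixed and $d=2^{k-5}$. We follow the scheme of \cite{Mos09,MT10}: put
the random values into a table, list polynomially many short obstructions, and
choose a table that avoids them all. The closed sets used below are the witness
DAGs of Haeupler and Harris \cite{HH15}. Our only addition is that the
recurrence \eqref{eq:rec} both lists and counts the obstructions.

A \emph{table} is a map $\mathcal{A}:\vbl(F)\times\mathbb{N}_0\to\{0,1\}$. When
the algorithm runs on $\mathcal{A}$, a variable $x$ that has taken part in $i$
corrections has the value $\mathcal{A}(x,i)$. A sequence $D_1,\dots,D_t$ of
clauses is \emph{consistent} with $\mathcal{A}$ if each $D_j$ is violated by the
values
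\[
 x\mapsto\mathcal{A}\bigl(x,\;|\{i<j \mid x\in\vbl(D_i)\}|\bigr),
 \qquad x\in\vbl(D_j).
\]
This condition prescribes $kt$ different entries, so a uniformly random table
meets it with probability $2^{-kt}$.

We define sets $W(S,t)$ of sequences of length $t$ in imitation of
\eqref{eq:rec}. Let $W(S,0)$ consist of the empty sequence, and let
$W(\emptyset,t)=\emptyset$ for $t\ge1$. In all other cases, with $C$ the first
clause of $S$, put
\[
 W(S,t):=W(S\setminus\{C\},t)\;\cup\;
 \{\,wC \mid w\in W(S\cup\Gamma^+(C),t-1)\,\},
\]
where $wC$ is $w$ followed by $C$. The numbers $2^{-kt}|W(S,t)|$ satisfy
\eqref{eq:rec} and the same boundary conditions as $p(S,t)$. The induction of
Lemma~\ref{lem:main} therefore gives
\begin{equation}\label{eq:count}
 2^{-kt}\,|W(S,t)|\le\lambda^{|S|}\rho^t.
\end{equation}
Let $u:=\lceil\log_2m\rceil+3$. An \emph{obstruction} is a member of
$W(\{C\},t)$ for some $C\in F$ and some $t$ with $u\le t\le ku$.

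\begin{lemma}\label{lem:obs}
If the algorithm, run on $\mathcal{A}$, corrects some clause $u$ times, then
some obstruction is consistent with $\mathcal{A}$.
\end{lemma}

\begin{proof}
Let $C_j$ be the clause corrected in step $j$. Write $i\to j$ if $i<j$ and
$C_i\in\Gamma^+(C_j)$. Call a finite set $I$ of steps \emph{closed} if $i\to j$
and $j\in I$ imply $i\in I$. A \emph{sink} of $I$ is an element of $I$ with no
arrow to another element of $I$. A \emph{listing} of $I$ is the sequence of the
clauses $C_i$, $i\in I$, in any order that puts $i$ before $j$ whenever
$i\to j$. Every listing of a closed set $I$ is consistent with $\mathcal{A}$.
Indeed, for $j\in I$ and $x\in\vbl(C_j)$, the steps involving $x$ that precede
$j$ are the same in the listing as in the run, and $C_j$ was violated when it
was corrected.

We claim that if $I$ is closed and the clauses of all its sinks lie in $S$, then
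$W(S,|I|)$ contains a listing of $I$. Use induction on $|I|$ and then on $|S|$.
The case $I=\emptyset$ is clear. Otherwise $\max I$ is a sink, so $S$ has a
first clause $C$. If no sink has the clause $C$, replace $S$ by
$S\setminus\{C\}$. If $C=C_j$ for a sink $j$, then $I\setminus\{j\}$ is closed,
and each of its sinks is a sink of $I$ or has an arrow to $j$. So
$W(S\cup\Gamma^+(C),|I|-1)$ contains a listing $w$ of $I\setminus\{j\}$, and
$wC$ is as required.

It remains to find a closed set with a single sink and with size between $u$ and
$ku$. Let $I_j$ consist of $j$ and all steps from which $j$ can be reached along
arrows. This set is closed, and $j$ is its only sink. If step $j$ is the $u$-th
correction of some clause, then $|I_j|\ge u$. Take the first $j$ with
$|I_j|\ge u$. For each $x\in\vbl(C_j)$ consider the last step $i<j$ involving
$x$, if there is one. The corresponding sets $I_i$, at most $k$ in number, cover
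$I_j\setminus\{j\}$. Hence $|I_j|\le1+k(u-1)\le ku$.
\end{proof}

The obstructions can be listed in polynomial time. The recursion defining $W$ is
binary, and $|S|+dt$ drops by at least one in each branch, so its depth is at
most $1+dku=\mathcal{O}(\log m)$. By \eqref{eq:count}, the expected number of
obstructions consistent with a random table is at most
\[
 m\sum_{t\ge u}\lambda\rho^t\;\le\;4m\,2^{-u}\;\le\;\frac12 .
\]
Only the entries $\mathcal{A}(x,i)$ with $i<ku$ are involved. Fix them one at a
time, always choosing a value that does not increase the conditional
expectation, and let all other entries be $0$. The conditional expectations are
easy to compute: an obstruction contributes $0$ if a fixed entry contradicts it,
and otherwise $2^{-r}$, where $r$ is the number of its entries not yet fixed.

No obstruction is consistent with the resulting table. By Lemma~\ref{lem:obs},
the algorithm run on this table returns a satisfying assignment after fewer than
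$mu$ corrections. Theorem~\ref{thm:det} is proved.

\end{document}
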